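\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\ins}{\operatorname{ins}}
\newcommand{\rep}{\operatorname{rep}}

\title{A Greedy Algorithm for Compressed Edit-Distance\\
Computation via Interval Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance of two strings of total length $N$ can be found in
much less than quadratic time when the strings are highly
compressible. Hermelin, Landau, Landau, and Weimann showed in 2009 that
$O(n^{1.4}N^{1.2})$ time suffices, under any rational scoring function,
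if the strings are given by straight-line programs of total size $n$.
Their proof, like the later improvements, rests on the structure of
Monge matrices and on a recursive algorithm for multiplying them.

We give a short proof that needs neither. The distances from one string
to all substrings of another are encoded by a list of intervals. For a
single character the list is written down explicitly. For a
concatenation it is produced by a three-step greedy loop, whose
correctness follows from one invariant. The proof is self-contained,
and it gives the stronger known bound of $O(nN\log N)$.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a fixed alphabet. A \emph{scoring function} charges
$\del(a)$ for deleting a character $a$, $\ins(b)$ for inserting a
character $b$, and $\rep(a,b)$ for replacing $a$ by $b$. It is
\emph{rational} if all these costs are rational numbers. For a string
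$U$, we write $\del(U)$ and $\ins(U)$ for the sums of the respective
costs over its characters. The \emph{edit distance} $\ed(A,B)$ of
$A=a_1a_2\cdots$ and $B=b_1b_2\cdots$ is the last entry of the
Wagner--Fischer table~\cite{WF74}, given by $T[0,0]=0$ and
\begin{equation}\label{eq:dp}
T[i,j]=\min
\begin{cases}
T[i-1,j]+\del(a_i)\\
T[i,j-1]+\ins(b_j)\\
T[i-1,j-1]+\rep(a_i,b_j),
\end{cases}
\end{equation}
where terms with a negative index are omitted. Equivalently, it is the
weight of a lightest corner-to-corner path in the grid whose edges are
the three moves in~\eqref{eq:dp}.

Filling the table takes $O(N^2)$ time for strings of total length $N$.
Hermelin, Landau, Landau, and Weimann~\cite{HLLW09} showed that a single
algorithm can do better for a wide range of compression schemes. Their
theorem is easy to state, but the known proofs draw on a substantial
theory of distance matrices. Our aim is to prove it directly
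from~\eqref{eq:dp}.

\subsection{Straight-line programs}

A \emph{straight-line program} (SLP) of size $n$ is a list of variables
$X_1,\dots,X_n$, each with one rule. The rule is either $X_t\to a$ for a
character $a$, or $X_t\to X_pX_q$ with $p,q<t$. Each variable thus
derives one string, and the SLP generates the string derived by $X_n$.
This string can be written out in time linear in its length. Many
compressed formats, including those of the Lempel--Ziv family, can be
converted to SLPs with little growth in size~\cite{Ryt03}.

\subsection{Our results}

We prove the main theorem of~\cite{HLLW09} in the following stronger
form. As in that paper, the scoring function is fixed, and the hidden
constants may depend on it.

\begin{theorem}\label{thm:main}
Fix any rational scoring function. Given SLPs $\mathcal A$ and
$\mathcal B$ of total size $n$ for strings $A$ and $B$ of total length
$N$, the distance $\ed(A,B)$ can be computed in $O(nN\log N)$ time, and
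in particular in $O(n^{1.4}N^{1.2})$ time.
\end{theorem}

The time bound is known; our contribution is the proof. It has two
ingredients: an explicit list of intervals for a single character
(Lemma~\ref{lem:letter}), and a greedy loop that merges two lists
(Lemma~\ref{lem:merge}). Beyond these we use only sorting and one static
binary tree. We do not treat the secondary result of~\cite{HLLW09},
which concerns arbitrary real costs.

\subsection{Related Work}

The proof in~\cite{HLLW09} partitions both parse trees and cuts the grid
into blocks. It stores the $DIST$ tables~\cite{AALM90} of the blocks in
Schmidt's succinct form~\cite{Sch98}, merges them by an algorithm of
Tiskin, and applies them by totally monotone matrix searching. The bound
was later improved to $O(nN\log N)$ by Tiskin~\cite{Tis15,TisBook}, to
$O(nN\log(N/n))$ in~\cite{HLLW13}, and to $O(nN\sqrt{\log(N/n)})$ by
Gawrychowski~\cite{Gaw12}.

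The simplest earlier proof that we know of is Tiskin's. We keep its
outer scheme, introduced in~\cite{Tis09}: expand $B$, and compare each
variable of $\mathcal A$ with all substrings of $B$. Encoding such
comparisons by a linear number of points is also an old
idea~\cite{Sch98,ACS08,TisBook}. Tiskin's proof then has three parts. It
reduces weighted scores to longest common subsequences by blowing up the
characters, shows that the resulting score matrices are unit-Monge, and
multiplies such matrices by divide and conquer, tracing a staircase to
combine the two subproducts. Gawrychowski, Gorbachev, and
Kociumaka~\cite{GGK25}, following Russo~\cite{Rus12}, give a more
elementary treatment that also covers general integer costs. That route
needs the Monge property of planar distances, a bound on the size of a
sparse representation, and again a recursive multiplication. In our
proof, Lemma~\ref{lem:letter} handles all rational costs directly, and
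the multiplication is a single loop. No structural theorem is needed in
advance, since the invariant of the loop also shows that the encoding
exists.

The loop combines two earlier ideas. Its greedy order is that of
Erickson~\cite{Eri25}, who defines a Demazure product of biwords by
repeatedly choosing the first pair that enlarges a maximum matching. He
proves that this gives the min-plus product of simple Monge matrices,
and leaves its efficiency open. We replace the matching test by a search
for the last zero of an array of counters. These zeros play the role of
the \emph{bridges} in the retroactive priority queue of Demaine, Iacono,
and Langerman~\cite{DIL07}, and our tree is essentially theirs. We have
not seen the two ideas combined before. No result of either paper is
assumed below.

\section{The Interval Family}\label{sec:family}

In this section we define the encoding and construct it for single
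characters. Fix $B=b_1\cdots b_M$, and write $B(i,k]=b_{i+1}\cdots b_k$
for $0\le i\le k\le M$. After multiplying by a common denominator, we
may assume that all costs are integers. Let
\[
s(a,b)=\del(a)+\ins(b)-\rep(a,b)
\]
be the amount saved by a replacement, and let $W\ge1$ be an integer
constant with $s(a,b)\le W$ for all $a,b\in\Sigma$. For a string $U$ we
work with the shifted distances
\begin{equation}\label{eq:shift}
L_U(i,k)=\ed\bigl(U,B(i,k]\bigr)-\del(U)-\ins\bigl(B(i,k]\bigr)+W(k-i).
\end{equation}
A path in the grid of $UV$ and $B(i,k]$ can be split at the row between
$U$ and $V$, and the last three terms of~\eqref{eq:shift} are additive
under this split. Hence
\begin{equation}\label{eq:split}
L_{UV}(i,k)=\min_{i\le j\le k}\bigl(L_U(i,j)+L_V(j,k)\bigr).
\end{equation}

\begin{definition}[Interval family]
A \emph{family} is a multiset $P$ of integer intervals $[\ell,r]$ with
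$1\le\ell\le r\le M$. Such an interval \emph{starts} at $\ell$ and
\emph{ends} at $r$. For $0\le i,k\le M$, let $P(i,k)$ be the number of
intervals of $P$ that start after $i$ and end at or before $k$. The
family \emph{represents} a string $U$ if $P(i,k)=L_U(i,k)$ whenever
$i\le k$.
\end{definition}

Note that $P(0,M)=|P|$, and that $P(i,k)=0$ for $k\le i$.

\begin{lemma}\label{lem:letter}
Every character $a$ is represented by a family of at most $WM$
intervals, which can be listed in $O(WM)$ time.
\end{lemma}

\begin{proof}
For $w=1,\dots,W$, call position $t$ a \emph{$w$-hit} if
$s(a,b_t)\ge w$. For each $w$, list $[t,t]$ for every position $t$ that
is not a $w$-hit, and $[t',t]$ for every two consecutive $w$-hits
$t'<t$. This gives at most $M$ intervals for each $w$.

If $B(i,k]$ contains $c$ of the $w$-hits, then it contains
$(k-i-c)+\max(c-1,0)$ of the intervals listed for $w$. This number is
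$k-i-1$ if $c>0$, and $k-i$ otherwise. Summing over $w$, the resulting
family $P$ satisfies
\[
P(i,k)=W(k-i)-\max\{0,s(a,b_{i+1}),\dots,s(a,b_k)\}.
\]
The right-hand side is $L_a(i,k)$, because a path either deletes $a$ or
replaces it by one character of $B(i,k]$, and inserts all remaining
characters.
\end{proof}

\section{Acceleration via Interval Families}\label{sec:procedure}

We next compute a family for every variable of $\mathcal A$. The only
operation required is the following.

\begin{definition}[Merge]
A family $R$ is a \emph{merge} of the families $P$ and $Q$ if
\begin{equation}\label{eq:merge}
R(i,k)=\min_{0\le j\le M}\bigl(P(i,j)+Q(j,k)\bigr)
\qquad\text{for all }0\le i,k\le M.
\end{equation}
\end{definition}

\begin{observation}\label{obs:merge}
If $P$ represents $U$ and $Q$ represents $V$, then a merge $R$ of $P$
and $Q$ represents $UV$, and $|R|\le|P|$.
\end{observation}

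\begin{proof}
Let $i\le k$. In~\eqref{eq:merge}, an index $j<i$ is no better than $i$,
since $P(i,j)=P(i,i)=0$ and $Q(j,k)\ge Q(i,k)$. Symmetrically, an index
$j>k$ is no better than $k$. So~\eqref{eq:merge} agrees
with~\eqref{eq:split}. Finally, $|R|=R(0,M)\le P(0,M)+Q(M,M)=|P|$.
\end{proof}

Section~\ref{sec:merge} shows that a merge always exists and how to find
it. Granting this, the whole algorithm is as follows.

\medskip
\noindent\textbf{Interval Edit Distance}
\begin{enumerate}
\item Expand $A$ and $B$, and compute $\del(A)$ and $\ins(B)$.
\item Go through the variables of $\mathcal A$ in order. For a rule
$X\to a$, let $F_X$ be the family of Lemma~\ref{lem:letter}. For a rule
$X\to YZ$, let $F_X$ be a merge of $F_Y$ and $F_Z$.
\item With $F$ the family of the last variable, return
$|F|+\del(A)+\ins(B)-WM$.
\end{enumerate}

\begin{lemma}\label{lem:procedure}
The procedure returns $\ed(A,B)$. It takes $O(nWN)$ time, plus the time
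for at most $n$ merges of families with at most $WM$ intervals each.
\end{lemma}

\begin{proof}
By induction, Lemma~\ref{lem:letter} and Observation~\ref{obs:merge}
show that $F_X$ represents the string derived by $X$ and has at most
$WM$ intervals. Thus $|F|=L_A(0,M)$, and step 3 is correct
by~\eqref{eq:shift}. Step 1 takes $O(N)$ time, and each rule $X\to a$
takes $O(WM)$ time.
\end{proof}

\section{Constructing a Merge}\label{sec:merge}

It remains to prove the following lemma.

\begin{lemma}\label{lem:merge}
Any two families $P$ and $Q$ have a merge, and it can be computed in
$O(M+|Q|+|P|\log(M+1))$ time.
\end{lemma}

We keep an array $h[0..M]$ of counters, initially all zero. Each
interval of $Q$ is either \emph{free} or \emph{used}, and initially all
are free. The output $R$ is initially empty.

\medskip
\noindent\textbf{Greedy Merge.}
For each $[\ell,r]\in P$, in nonincreasing order of $\ell$, perform the
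following \emph{round}. Ties are broken arbitrarily throughout.
\begin{enumerate}
\item Add $1$ to each of $h[r],\dots,h[M]$.
\item Let $z$ be the largest index with $h[z]=0$.
\item If some free interval starts after $z$, select among these
intervals one that ends first, say $[\ell',r']$. Mark it used, subtract
$1$ from each of $h[\ell'],\dots,h[M]$, and add $[\ell,r']$ to $R$.
\end{enumerate}
The entry $h[0]$ never changes, so $z$ exists. Until we have checked
that $\ell\le r'$, we regard $[\ell,r']$ simply as a pair of endpoints.

\begin{example}
Take the Levenshtein costs, so that $W=2$, and let $A=\mathtt{xy}$ and
$B=\mathtt{yxy}$. Lemma~\ref{lem:letter} gives
$P=\{[3,3],[2,3],[1,2],[1,1]\}$ for $\mathtt x$ and
$Q=\{[1,2],[2,3],[2,2],[1,3]\}$ for $\mathtt y$. The rounds are:
\[
\begin{array}{c|c|c|c|c}
[\ell,r] & h\text{ after step 1} & z & \text{selected} & \text{output}\\
\hline
{[3,3]} & 0,0,0,1 & 2 & \text{none} & \text{none}\\
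{[2,3]} & 0,0,0,2 & 2 & \text{none} & \text{none}\\
{[1,2]} & 0,0,1,3 & 1 & [2,2] & [1,2]\\
{[1,1]} & 0,1,1,3 & 0 & [1,2] & [1,2]
\end{array}
\]
Hence $|R|=2$ and $\ed(A,B)=2+2+3-6=1$.
\end{example}

To analyze the loop, we keep track of an index at which the minimum
in~\eqref{eq:merge} is attained. For $0\le j,k\le M$, call $j$ a
\emph{cut for $k$} if
\begin{itemize}
\item[(a)] $h[j]=0$;
\item[(b)] every used interval that starts at or before $j$ ends at or
before $k$;
\item[(c)] every free interval that starts after $j$ ends after $k$.
\end{itemize}

\begin{lemma}\label{lem:cut}
Initially and after every round, $h$ is nonnegative and every $k$ has a
cut.
\end{lemma}

\begin{proof}
Initially $h$ is zero and $M$ is a cut for every $k$. Consider the round
of $[\ell,r]$. After step 1, all entries to the right of $z$ are
positive. Step 3 lowers only such entries, so $h$ stays nonnegative.

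Let $j$ be a cut for $k$ at the beginning of the round. Condition (c)
cannot be destroyed, since no interval becomes free again. There are
three cases.

\emph{Case 1: $j<r$.} Step 1 leaves $h[j]=0$, so $j\le z$. The selected
interval, if any, starts after $j$ and affects neither (a) nor (b). So
$j$ remains a cut.

\emph{Case 2: $j\ge r$, and an interval $[\ell',r']$ with $r'\le k$ is
selected.} By (c) we have $\ell'\le j$. Thus $h[j]$ goes up in step 1
and back down in step 3. Condition (b) is preserved because $r'\le k$.
So $j$ remains a cut.

\emph{Case 3: $j\ge r$, and no interval ending at or before $k$ is
selected.} We claim that $z$ becomes a cut. It satisfies (c) by the
greedy choice. The selected interval, if any, starts after $z$, so (a)
holds and no new interval is subject to (b). Step 1 made
$h[r],\dots,h[M]$ positive, so $z<r\le j$, and (b) for $z$ follows from
(b) for $j$.
\end{proof}

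\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Fix $i$ and $k$, and consider the moment at which exactly those
intervals of $P$ that start after $i$ have been processed. The pairs
output so far are exactly the members of the final $R$ that start after
$i$. Therefore $R(i,k)$ is the number of currently used intervals that
end at or before $k$.

For any $j$, let $\beta_j$ and $\gamma_j$ be the numbers of intervals
that violate (b) and (c), respectively. By steps 1 and 3 and the
definition of $Q(j,k)$,
\begin{align*}
P(i,j)&=h[j]+\#\{\text{used intervals starting at or before }j\},\\
Q(j,k)&=\gamma_j+\#\{\text{used intervals starting after $j$ and ending
at or before }k\}.
\end{align*}
The two sets on the right are disjoint. Their union consists of all used
intervals ending at or before $k$, together with the $\beta_j$ intervals
that violate (b). Adding the two equations gives
\[
P(i,j)+Q(j,k)=R(i,k)+h[j]+\beta_j+\gamma_j .
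\]
By Lemma~\ref{lem:cut}, the last three terms are nonnegative for every
$j$, and they all vanish for some $j$. This proves~\eqref{eq:merge}.
Taking $i=j=k$ shows that $R(k,k)=0$ for all $k$. Hence no output pair
has $r'<\ell$, and $R$ is a family.

For the running time, bucket-sort $P$ and $Q$, and build a balanced
binary tree with leaves $0,\dots,M$. Leaf $j$ holds the difference
$h[j]-h[j-1]$, where $h[-1]=0$, and the list of free intervals starting
at $j$, sorted by their ends. For the leaves below it, each node stores
\begin{itemize}
\item the sum of their differences;
\item the smallest nonempty prefix sum of their differences, and the
last leaf attaining it;
\item an interval that ends first among the heads of their lists, if
there is one.
\end{itemize}
These values are computed from those of the two children in constant
time, so the setup takes $O(M+|P|+|Q|)$ time. Step 1 changes one leaf.
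In step 2 the minimum of $h$ is $0$, so $z$ is read off the root. Step 3
inspects the $O(\log(M+1))$ nodes that cover the leaves after $z$, and
changes at most one leaf. After each change we recompute the ancestors
of the leaf. A round therefore takes $O(\log(M+1))$ time.
\end{proof}

Lemmas~\ref{lem:procedure} and~\ref{lem:merge} together give a total
time of $O(WnN\log N)$. Since $W$ is a constant and
$\log N=O(N^{0.2})$, this is $O(nN\log N)$ and hence
$O(n^{1.4}N^{1.2})$. Theorem~\ref{thm:main} follows.

\end{document}
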